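\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\ZN}{\mathbb Z_N^d}
\newcommand{\Ifull}{I_{\mathrm{full}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\CE}{\mathrm{CE}}
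\newcommand{\lCE}{\overline{\mathrm{CE}}_N}
\newcommand{\LB}{\lambda_{\mathrm B}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\rightharpoonup^{\ast}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}

\title{A short proof of the discrete-to-continuum limit for
reaction-cross-diffusion systems with size exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Heinze's compactness and lower limit
theorem, which connects lattice reaction networks with possibly degenerate
reaction-cross-diffusion systems with size exclusion.
Strong compactness is obtained one time slice at a time, so that no time
translates have to be estimated.
The lower limits then follow from Fatou's lemma and convexity, under a slightly
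weaker assumption on the reactions.
We also prove the accompanying chain rule identity, including the degenerate
case that had been left open, and deduce the convergence of solutions.
Finally, we show that all results persist in the presence of drift potentials.
\end{abstract}

\section{Introduction}

This work concerns the reaction-cross-diffusion system
\begin{equation}\label{eq:PDE}
 \partial_t\rho_i
 =\sum_{\ell\in I}2K_{i\ell}\Div(\rho_\ell\nabla\rho_i-\rho_i\nabla\rho_\ell)
 +\sum_{r\in R}\kappa_r\big(\rho^{\alpha^r}-\rho^{\beta^r}\big)(\beta^r_i-\alpha^r_i)
\end{equation}
on the torus $\T$, where $\rho^\lambda=\prod_i\rho_i^{\lambda_i}$ and the
concentrations obey the size exclusion constraint $\sum_i\rho_i=M$.
It is approximated on the periodic lattice $\ZN$, with the set $E$ of canonical
unit vectors, by
\begin{equation}\label{eq:ODE}
\begin{aligned}
 \dot c_{i,k}
 &=\sum_{\ell\in I}\sum_{e\in E}2N^2K_{i\ell}
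 \big(c_{\ell,k}(c_{i,k+e}+c_{i,k-e})-c_{i,k}(c_{\ell,k+e}+c_{\ell,k-e})\big)\\
 &\quad+\sum_{r\in R}\kappa_r\big(c_k^{\alpha^r}-c_k^{\beta^r}\big)(\beta^r_i-\alpha^r_i).
\end{aligned}
\end{equation}
Heinze \cite{Hei26} equipped both equations with entropic gradient structures.
His main theorem \cite[Theorem~4.3]{Hei26} says that lattice curves of bounded
dissipation converge along a subsequence, and that energy and dissipation
satisfy lower limit inequalities.

The theorem has three difficulties. Some $K_{i\ell}$ may vanish, and then only
certain products of concentrations have spatial regularity. The lattice
dissipation is of cosh type and gives no quadratic bound on the fluxes.
Moreover, the dissipation is not convex.
In \cite{Hei26}, strong compactness is proved in two rounds. A theorem of
Aubin--Lions type handles the species that swap with all others. The products
are then treated by the Kolmogorov--Riesz--Fr\'echet criterion, which requires
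a long estimate of time translates, with the fluxes split into a near and a far
field. The lower limit for the rates rests on an expansion of the dual
potential and on an argument from \cite{HMS25}.

Our first goal is a proof without these steps. It is based on three
observations.
\begin{enumerate}[(i)]
\item The continuity equation makes $\rho^N(t)$ converge weakly for
\emph{every} $t$. Since the limit is known in advance, we may freeze $t$ and
pass to subsequences that depend on $t$. Strong compactness and the lower limit
for the cross-diffusion slope thus reduce to one static statement,
Proposition~\ref{prop:static}.
\item The rescaled cosh potentials \emph{increase} to the quadratic one. This
gives both the flux bound and the lower limit for the cross-diffusion rate.
\item The dissipation of a reaction is convex as a function of the flux and of
the two \emph{monomials} $\rho^{\alpha^r}$, $\rho^{\beta^r}$, and these converge
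weakly.
\end{enumerate}
The complete proof of the main theorem occupies Sections~\ref{s:compactness}
and~\ref{s:liminf}, together with Lemma~\ref{lem:time}. It uses only textbook
results.

Our second goal is to recover the other results of \cite{Hei26}, namely the
chain rule, the convergence of solutions and the extension to drifts. The first
two are proved there when all $K_{i\ell}$ are positive, and the degenerate
chain rule is posed as an open question in \cite[Remark~4.2(iii)]{Hei26}. A
commutator estimate allows us to treat both cases by the same argument.

\paragraph{Relation to literature.}
The model, the functionals and the statements are those of \cite{Hei26}, which
builds on the framework of \cite{PS23} and on the embeddings of \cite{HMS25}.
From \cite{Hei26} we also take several ideas: deriving gradient bounds from the
slope and the volume constraint (see also \cite{HB22}), restricting the slope
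to the set where a fully connected species is present, using convexity for
linear reactions, shifting the entropy and using Fenchel's inequality as a
majorant in the chain rule, and viewing the drift as an $L^2$ perturbation of
the slope. No result of these papers is used without proof.

Compactness for degenerate products goes back to \cite{BDPS10} and was
developed in \cite[Lemma~13]{Jun15}, \cite[Lemma~7]{ZJ17} and, for finite
volumes, \cite[Lemma~10]{CCGJ19}. These lemmas assume a quadratic bound on the
time derivative, which is not available here. Our Lemma~\ref{lem:time} is an
elementary instance of the tightness principle of Rossi and Savar\'e
\cite{RS03}. Another way around time translates, through weak limits of
products, is due to Moussa \cite{Mou16}. Combining a static lower limit for the
slope with Fatou's lemma is part of the scheme of Sandier and Serfaty
\cite{SS04}; for lattice approximations of linear equations see
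\cite{FMP22,HT23}.

The chain rule for positive $K_{i\ell}$ and without reactions is due to
\cite{HB22}. The commutator in Lemma~\ref{lem:mollify} is of the kind used by
DiPerna and Lions \cite{DL89}. That smooth functions are dense in a weighted
Sobolev space if the square root of the weight lies in $H^1$ is a theorem of
R\"ockner and Zhang \cite{RZ92}, with proofs by mollification in
\cite{CF96,Tol12}. We are not aware of an earlier use of this idea for the
chain rule of \eqref{eq:PDE}.

\paragraph{Structure of the paper.}
Section~\ref{s:strategy} isolates the abstract tools. Section~\ref{s:systems}
defines the two gradient systems and the embedding, and Section~\ref{s:main}
states the results. The main theorem is proved in Sections~\ref{s:compactness}
and~\ref{s:liminf}. Section~\ref{s:CR} treats the chain rule and the
convergence of solutions, and Section~\ref{s:tilt} adds the drift.

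\section{Abstract strategy}\label{s:strategy}

The dissipation of a curve is the time integral of a rate and a slope. The rate
bounds the fluxes and thereby yields weak convergence at each time. Wherever
the slope stays bounded, it turns weak into strong convergence. The following
lemma passes from such a conditional statement at fixed times to convergence in
space and time.

\begin{lemma}[From fixed times to time integrals]\label{lem:time}
Let $s_N,\delta_N:[0,T]\to[0,\infty)$ be measurable with
$\int_0^Ts_N\dd t\le C$ and $\delta_N\le C$. Suppose that, for each $t$, we
have $\delta_N(t)\to0$ along every subsequence on which $s_N(t)$ is bounded.
Then $\int_0^T\delta_N\dd t\to0$.
\end{lemma}

\begin{proof}
For each $L>0$, the hypothesis gives $\delta_N\one_{\{s_N\le L\}}\to0$
pointwise. Since $|\{s_N>L\}|\le C/L$, dominated convergence yields
$\limsup_N\int_0^T\delta_N\dd t\le C^2/L$.
\end{proof}

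We use the Dunford--Pettis theorem, the compactness of the embedding
$BV(\T)\subset L^1(\T)$, and the following standard facts, the first two on a
finite measure space.
\begin{enumerate}[(F1)]
\item If $\Phi$ is convex and lower semicontinuous on a closed convex subset of
$\R^n$, with values in $[0,\infty]$, then $z\mapsto\int\Phi(z)$ is weakly lower
semicontinuous in $L^1$.
\item If $y_n\wto y$ in $L^2$, and $z_n$ is uniformly bounded and converges to
$z$ in measure, then $y_nz_n\wto yz$ in $L^2$.
\item If $z\in H^1(\T)$, then $\nabla z=0$ a.e.\ on $\{z=0\}$.
\end{enumerate}

\section{Reaction and reaction-cross-diffusion gradient systems}\label{s:systems}

Fix $T,M>0$ and finite sets $I$ of species and $R$ of reactions. For $r\in R$
let $\kappa_r>0$ and $\alpha^r,\beta^r\in[0,\infty)^I$, and suppose that the
entries of $\gamma^r:=\alpha^r-\beta^r$ sum to zero. The coefficients
$K_{i\ell}=K_{\ell i}\ge0$ are assumed throughout to satisfy, for some set
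$\Ifull\subset I$ of \emph{fully connected} species,
\begin{equation}\label{K}\tag{K}
 K_{i\ell}>0\quad\Longleftrightarrow\quad i\in\Ifull\ \text{ or }\ \ell\in\Ifull .
\end{equation}
We put $Q_T=(0,T)\times\T$, $\Sigma=\{\rho\in[0,\infty)^I:\sum_i\rho_i=M\}$ and
$\LB(s)=s\log s-s+1$. With $0^0=1$, we abbreviate
\[
 u_i=\sqrt{\rho_i},\qquad a_r=\rho^{\alpha^r},\qquad b_r=\rho^{\beta^r},
\]
and define $u_i^N,a_r^N,b_r^N$ from $\rho^N$ in the same way.

Let $\sfC^*(\zeta)=4\cosh(\zeta/2)-4$. For $s\in\R$ and $w\ge0$ set
\[
 \sfC(s|w)=\sup_{\zeta\in\R}\{s\zeta-w\,\sfC^*(\zeta)\}.
\]
This function is non-negative, non-increasing in $w$ and superlinear in $s$,
and $\sfC(s|0)=\infty$ for $s\ne0$. Rate and slope of the reaction $r$ add up to
\[
 \Phi_r(a,b,j)=\sfC\big(j\,\big|\,\kappa_r\sqrt{ab}\big)
 +2\kappa_r\big(\sqrt a-\sqrt b\big)^2,\qquad a,b\ge0,\ j\in\R .
\]
Since $\sqrt{ab}$ is concave and $\sfC^*\ge0$, the function $\Phi_r$ is convex
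and lower semicontinuous. For $a,b>0$ one computes
\begin{equation}\label{eq:cosh}
 \sqrt{ab}\;\sfC^*\Big(\log\frac ab\Big)=2\big(\sqrt a-\sqrt b\big)^2,
 \qquad \sqrt{ab}\;(\sfC^*)'\Big(\log\frac ab\Big)=a-b .
\end{equation}

\subsection{Reaction gradient system}

The set $\lCE$ consists of all triples $(c,F,J)$ with
$c:[0,T]\to\Sigma^{\ZN}$ absolutely continuous and with integrable fluxes
$F_{i\ell,k,e}$, $J_{r,k}$ such that, for all $\phi\in\R^{I\times\ZN}$ and
a.e.\ $t$,
\begin{equation}\label{eq:CEN}
 \sum_{i,k}\phi_{i,k}\dot c_{i,k}
 =\sum_{i,\ell,k,e}F_{i\ell,k,e}\big[(\phi_i-\phi_\ell)_{k+e}-(\phi_i-\phi_\ell)_k\big]
 +\sum_{r,k}J_{r,k}\,\gamma^r\cdot\phi_k .
\end{equation}
With $A_{i\ell,k,e}=c_{i,k+e}c_{\ell,k}$ and $B_{i\ell,k,e}=c_{i,k}c_{\ell,k+e}$,
the energy, the swap rate, the swap slope and the dissipation are
\begin{align*}
 \cE_N(c)&=N^{-d}\sum_{i,k}\LB(c_{i,k}),\\
 \cR_{N,\sw}(c,F)&=N^{-d}\sum_{i,\ell,k,e}
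   \sfC\Big(F_{i\ell,k,e}\,\Big|\,N^2K_{i\ell}\sqrt{A_{i\ell,k,e}B_{i\ell,k,e}}\Big),\\
 \cS_{N,\sw}(c)&=N^{-d}\sum_{i,\ell,k,e}2N^2K_{i\ell}
   \Big(\sqrt{A_{i\ell,k,e}}-\sqrt{B_{i\ell,k,e}}\Big)^2,\\
 \cD_N^{[s,t]}(c,F,J)&=\int_s^t\Big(\cR_{N,\sw}(c,F)+\cS_{N,\sw}(c)
   +N^{-d}\sum_{r,k}\Phi_r\big(c_k^{\alpha^r},c_k^{\beta^r},J_{r,k}\big)\Big)\dd\tau .
\end{align*}
The energy-dissipation functional is
$\cL_N^{[s,t]}=\cE_N(c(t))-\cE_N(c(s))+\cD_N^{[s,t]}$. Here and below, the
superscript $[0,T]$ is omitted. System~\eqref{eq:ODE} is \eqref{eq:CEN} with
\begin{equation}\label{eq:constN}
 F_{i\ell,k,e}=-N^2K_{i\ell}(A_{i\ell,k,e}-B_{i\ell,k,e}),\qquad
 J_{r,k}=-\kappa_r\big(c_k^{\alpha^r}-c_k^{\beta^r}\big).
\end{equation}

\subsection{Reaction-cross-diffusion gradient system}

The set $\CE$ consists of all $(\rho,f,j)$ with
$\rho:[0,T]\to L^\infty(\T;\Sigma)$, $f_{i\ell}\in L^1(Q_T;\R^d)$ and
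$j_r\in L^1(Q_T)$ such that, for all $t\in[0,T]$ and $\varphi\in C^1(\T;\R^I)$,
\begin{equation}\label{eq:CE}
 \int_{\T}\varphi\cdot(\rho(t)-\rho(0))\dd x
 =\int_0^t\!\!\int_{\T}\Big(\sum_{i,\ell}f_{i\ell}\cdot\nabla(\varphi_i-\varphi_\ell)
 +\sum_rj_r\,\gamma^r\cdot\varphi\Big)\dd x\dd\tau .
\end{equation}
Such a curve is absolutely continuous in $C^1(\T;\R^I)^*$, whose norm metrizes
the weak-$^*$ topology on $L^\infty(\T;\Sigma)$. In particular, it defines an
element of $L^\infty(Q_T)$, and \eqref{eq:CE} extends to time-dependent test
functions as in \cite{Hei26}.

For bounded functions $v\in H^1(\T)$ and $z$, we write $z\in H^1(\T,v^2)$ if
$vz\in H^1(\T)$, and we set
\[
 \nabla_vz:=\nabla(vz)-z\nabla v .
\]
This is the meaning of $v\nabla z$; see also Remark~\ref{rem:HW}. We call a
state $\rho$ \emph{regular} if $u_\ell$ and $u_iu_\ell$ belong to $H^1(\T)$ for
all $i\in I$, $\ell\in\Ifull$. For these indices, the expression
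$u_\ell\nabla u_i-u_i\nabla u_\ell$ is then given by
\begin{equation}\label{eq:W}
 W_{i\ell}:=\nabla_{u_\ell}u_i-u_i\nabla u_\ell
 =\nabla(u_iu_\ell)-2u_i\nabla u_\ell,\qquad W_{\ell i}:=-W_{i\ell}.
\end{equation}
By (F3), $W_{i\ell}=0$ a.e.\ on $\{u_iu_\ell=0\}$. Pairs with $K_{i\ell}=0$ are
omitted from all sums involving $W_{i\ell}$. With $0/0=0$ and $s/0=\infty$ for
$s>0$, we define
\begin{gather*}
 \cE(\rho)=\sum_i\int_{\T}\LB(\rho_i)\dd x,\qquad
 \cR_\sw(\rho,f)=\sum_{i,\ell}\int_{\T}\frac{|f_{i\ell}|^2}{2K_{i\ell}\rho_i\rho_\ell}\dd x,\\
 \cS_\sw(\rho)=\sum_{i,\ell}2K_{i\ell}\|W_{i\ell}\|_{L^2}^2
 \ \text{ if $\rho$ is regular},\qquad \cS_\sw(\rho)=\infty\ \text{ otherwise},\\
 \cD^{[s,t]}(\rho,f,j)=\int_s^t\Big(\cR_\sw(\rho,f)+\cS_\sw(\rho)
 +\sum_r\int_{\T}\Phi_r(a_r,b_r,j_r)\dd x\Big)\dd\tau,
\end{gather*}
and $\cL^{[s,t]}=\cE(\rho(t))-\cE(\rho(s))+\cD^{[s,t]}$.

For regular $\rho$, differentiating $\sum_i(u_iu_\ell)^2=Mu_\ell^2$ and using
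(F3) gives $\sum_iu_i\nabla(u_iu_\ell)=M\nabla u_\ell$, that is,
$\sum_iu_iW_{i\ell}=-M\nabla u_\ell$. Together with \eqref{eq:W}, this shows
\begin{equation}\label{eq:coercive}
 \|\nabla u_\ell\|_{L^2}^2+\|\nabla_{u_\ell}u_i\|_{L^2}^2\le C\,\cS_\sw(\rho)
 \qquad\text{for } i\in I,\ \ell\in\Ifull .
\end{equation}

\begin{definition}[Weak and EDB solutions]
A curve $\rho$ with $\int_0^T\cS_\sw(\rho)\dd t<\infty$ is a \emph{weak
solution} of \eqref{eq:PDE} if $(\rho,f,j)\in\CE$ for the fluxes
\begin{equation}\label{eq:const}
 f_{i\ell}=-2K_{i\ell}u_iu_\ell W_{i\ell},\qquad j_r=-\kappa_r(a_r-b_r).
\end{equation}
A curve $\rho$ is an \emph{energy-dissipation balance (EDB) solution} if there
are fluxes with $(\rho,f,j)\in\CE$ and $\cL^{[s,t]}(\rho,f,j)=0$ for all
$0\le s<t\le T$.
\end{definition}

Note that $2u_iu_\ell W_{i\ell}=\nabla(\rho_i\rho_\ell)-2\rho_i\nabla\rho_\ell$
for $\ell\in\Ifull$, which is the usual reading of
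$\rho_\ell\nabla\rho_i-\rho_i\nabla\rho_\ell$.

\subsection{Embedding}

Let $\iota_N$ map a lattice function to the function on $\T$ that takes its
$k$-th value on the cube $k/N+[0,1/N)^d$. Suppressing $N$ in the notation, we
introduce
\[
 S_ez(x)=z(x+e/N),\qquad D_ez=N(S_ez-z),\qquad
 \Pi_ez(x)=\int_0^1z(x-\theta e/N)\dd\theta .
\]
If $z^N\to z$ in $L^p$ with $p<\infty$, then $S_ez^N$ and $\Pi_ez^N$ also tend
to $z$ in $L^p$. As in \cite{HMS25,Hei26}, a triple $(c^N,F^N,J^N)\in\lCE$ is
embedded by
\[
 \rho^N=\iota_Nc^N,\qquad
 f^N_{i\ell}\cdot e=\Pi_e\big(N^{-1}\iota_NF^N_{i\ell,\cdot,e}\big),\qquad
 j^N=\iota_NJ^N .
\]
Since $\int(\Pi_eg)\,\partial_e\varphi=\int g\,D_e\varphi$, testing
\eqref{eq:CEN} with the cube averages of $\varphi$ shows that
$(\rho^N,f^N,j^N)\in\CE$. The energy and the reaction terms are unchanged by
the embedding, while
\begin{equation}\label{eq:WN}
 \cS_{N,\sw}(c^N)=\sum_{i,\ell,e}2K_{i\ell}\|W^N_{i\ell,e}\|_{L^2}^2,\qquad
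 W^N_{i\ell,e}:=N\big(u^N_\ell S_eu^N_i-u^N_iS_eu^N_\ell\big).
\end{equation}
For the swap rate, we consider the convex, lower semicontinuous functions
\[
 \Psi_N(s,m):=\sfC(Ns\,|\,N^2m)=\sup_{\xi\in\R}\big\{s\xi-mN^2\sfC^*(\xi/N)\big\}.
\]
The power series of $\cosh$ shows that $N^2\sfC^*(\xi/N)$ decreases to
$\xi^2/2$. Exchanging two suprema, we get
\begin{equation}\label{eq:monotone}
 \sfC(s|m)=\Psi_1(s,m)\le\Psi_2(s,m)\le\dots,\qquad
 \sup_N\Psi_N(s,m)=\frac{s^2}{2m}.
\end{equation}
Jensen's inequality for the average $\Pi_e$ gives
\begin{equation}\label{eq:jensen}
 \cR_{N,\sw}(c^N,F^N)\ge\sum_{i,\ell,e}\int_{\T}
 \Psi_N\big(f^N_{i\ell}\cdot e,\,m^N_{i\ell,e}\big)\dd x,
\end{equation}
where $m^N_{i\ell,e}:=K_{i\ell}\,\Pi_e\big(u_i^Nu_\ell^N\,S_e(u_i^Nu_\ell^N)\big)$.

\section{Main results}\label{s:main}

\begin{assumption}[Assumption on the reactions]
For every $r\in R$ and $\lambda\in\{\alpha^r,\beta^r\}$,
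\begin{equation}\label{R}\tag{R}
 \rho\mapsto\rho^\lambda\ \text{ is affine},\qquad\text{or}\qquad
 \lambda_\ell>0\ \text{ for some }\ell\in\Ifull .
\end{equation}
\end{assumption}

\begin{remark}
In \cite{Hei26}, the two sides of a reaction must satisfy the same alternative,
so \eqref{R} is slightly weaker. It always holds if $\Ifull=I$. We need no
bound on the energies, because $\Sigma$ is compact. We also allow
$\Ifull=\emptyset$, which will let us view \eqref{eq:ODE} as a special case of
\eqref{eq:PDE}.
\end{remark}

The main theorem, which contains \cite[Theorem~4.3]{Hei26}, reads as follows.

\begin{theorem}[Compactness and lower limit inequalities]\label{thm:main}
Assume \eqref{K} and \eqref{R}. Let $(c^N,F^N,J^N)\in\lCE$ satisfy
$\sup_N\cD_N(c^N,F^N,J^N)<\infty$. Then there are $(\rho,f,j)\in\CE$ and a
subsequence along which the following holds for all $i\in I$ and
$\ell\in\Ifull$.
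\begin{enumerate}[\rm(i)]
\item $f^N\wto f$ and $j^N\wto j$ in $L^1(Q_T)$, and $\rho^N(t)\wsto\rho(t)$ in
$L^\infty(\T)$ for all $t\in[0,T]$.
\item $\rho^N_\ell\to\rho_\ell$ and $\rho^N_i\rho^N_\ell\to\rho_i\rho_\ell$ in
$L^p(Q_T)$ for all $p\in[1,\infty)$.
\item $\sqrt{\rho_\ell}\in L^2(0,T;H^1(\T))$ and
$\sqrt{\rho_i}\in L^2(0,T;H^1(\T,\rho_\ell))$.
\item $\liminf_N\cD_N(c^N,F^N,J^N)\ge\cD(\rho,f,j)$, and
$\liminf_N\cE_N(c^N(t))\ge\cE(\rho(t))$ for all $t\in[0,T]$.
\end{enumerate}
If moreover $\cE_N(c^N(0))\to\cE(\rho(0))$, then
$\liminf_N\cL_N(c^N,F^N,J^N)\ge\cL(\rho,f,j)$.
\end{theorem}

The next two statements are proved in \cite[Theorem~4.4 and
Corollary~4.5]{Hei26} for $\Ifull=I$.

\begin{theorem}[Chain rule identity]\label{thm:CR}
Assume \eqref{K}. If $(\rho,f,j)\in\CE$ and $\cD(\rho,f,j)<\infty$, then for
all $0\le s<t\le T$
\begin{equation}\label{eq:CR}
 \cE(\rho(t))-\cE(\rho(s))=\int_s^t\!\!\int_{\T}\Big(\sum_{i,\ell}
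 \frac{2W_{i\ell}}{u_iu_\ell}\cdot f_{i\ell}+\sum_rj_r\log\frac{a_r}{b_r}\Big)\dd x\dd\tau,
\end{equation}
where each summand is taken to be zero wherever its flux vanishes. Furthermore,
$\cL^{[s,t]}(\rho,f,j)\ge0$, with equality if and only if \eqref{eq:const}
holds a.e.\ on $(s,t)\times\T$. A curve is an EDB solution if and only if it is
a weak solution.
\end{theorem}

Here $2W_{i\ell}/(u_iu_\ell)$ is $\nabla\log\rho_i-\nabla\log\rho_\ell$, and
$\log(a_r/b_r)$ is $\gamma^r\cdot\log\rho$.

\begin{corollary}[Convergence of solutions]\label{cor:conv}
Assume \eqref{K} and \eqref{R}. Let $c_0^N\in\Sigma^{\ZN}$ satisfy
$\iota_Nc_0^N\to\rho_0$ in $L^1(\T)$ and $\cE_N(c_0^N)\to\cE(\rho_0)$. Then
\eqref{eq:ODE} has a solution $c^N:[0,T]\to\Sigma^{\ZN}$ starting at $c_0^N$,
and every such solution satisfies $\cL_N^{[s,t]}=0$ for all $s<t$ with the
fluxes \eqref{eq:constN}. A subsequence converges as in Theorem~\ref{thm:main}
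to a weak and EDB solution of \eqref{eq:PDE} with initial datum $\rho_0$.
\end{corollary}

To include drifts, let $V_i\in H^1(\T)\cap L^\infty(\T)$ and
$\omega_i=\exp(-V_i)$. Let $w_{i,k}$ be the cube averages of $\omega_i$, and
put $\omega^N=\iota_Nw$ and $V_i^N=-\log\omega_i^N$. The \emph{tilted} energies
have the densities $\omega_i\LB(\rho_i/\omega_i)$ and
$w_{i,k}\LB(c_{i,k}/w_{i,k})$. The tilted dissipations and constitutive
relations arise from the substitutions
\begin{equation}\label{eq:tilt}
\begin{aligned}
 W_{i\ell}&\ \leadsto\ \widetilde W_{i\ell}:=W_{i\ell}+\tfrac12u_iu_\ell\nabla(V_i-V_\ell),\\
 (a_r,b_r)&\ \leadsto\ \big(a_r\exp(\gamma^r\cdot V/2),\ b_r\exp(-\gamma^r\cdot V/2)\big)
   \quad\text{(with $V^N$ on the lattice)},\\
 (A,B)&\ \leadsto\ (q^2A,\ q^{-2}B),\qquad
 q_{i\ell,k,e}:=\Big(\frac{w_{i,k}\,w_{\ell,k+e}}{w_{i,k+e}\,w_{\ell,k}}\Big)^{1/4}.
\end{aligned}
\end{equation}
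The products $a_rb_r$ and $AB$, and hence the rates, do not change. Expanding
the quotients $\rho/\omega$ and $c/w$ in \cite[Theorem~4.6]{Hei26} gives exactly
these functionals. The normalization $\sum_i\omega_i=M$ made there is not
needed.

\begin{theorem}[Tilted energies]\label{thm:tilt}
Theorem~\ref{thm:main}, Theorem~\ref{thm:CR} and Corollary~\ref{cor:conv} hold
for the tilted functionals and the corresponding equations.
\end{theorem}

\section{Compactness}\label{s:compactness}

In this section and the next, $(c^N,F^N,J^N)$ is as in Theorem~\ref{thm:main}.
We first extract the subsequence. No further extraction will be needed.

\begin{proposition}[Weak limits]\label{prop:weak}
Along a subsequence, Theorem~\ref{thm:main}{\rm(i)} holds for some
$(\rho,f,j)\in\CE$, and $\rho^N\wsto\rho$ in $L^\infty(Q_T)$.
\end{proposition}

\begin{proof}
The mobilities $m^N_{i\ell,e}$ and $\kappa_r(a^N_rb^N_r)^{1/2}$ are bounded by
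a constant $\bar m$. By \eqref{eq:monotone} and \eqref{eq:jensen},
\[
 \int_{Q_T}\Big(\sum_{i,\ell,e}\sfC(f^N_{i\ell}\cdot e\,|\,\bar m)
 +\sum_r\sfC(j^N_r\,|\,\bar m)\Big)\le\cD_N(c^N,F^N,J^N).
\]
As $\sfC(\cdot|\bar m)$ is superlinear, the Dunford--Pettis theorem gives a
subsequence with $f^N\wto f$ and $j^N\wto j$ in $L^1(Q_T)$. We may assume that
$\rho^N(0)$ converges weakly-$^*$ as well. By \eqref{eq:CE}, the integral
$\int\varphi\cdot\rho^N(t)$ then converges for all $t$ and all
$\varphi\in C^1$. Since $\Sigma$ is compact and convex, $\rho^N(t)$ has a
weak-$^*$ limit $\rho(t)\in L^\infty(\T;\Sigma)$, and \eqref{eq:CE} passes to
the limit. The last claim follows by dominated convergence in $t$.
\end{proof}

The core of the proof is the following statement, in which time plays no role.

\begin{proposition}[Static compactness and lower limit]\label{prop:static}
Let $N\to\infty$ along any sequence, and let $c^N\in\Sigma^{\ZN}$ satisfy
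$\rho^N=\iota_Nc^N\wsto\rho$ in $L^\infty(\T)$ and
$\sup_N\cS_{N,\sw}(c^N)<\infty$. Then
\begin{equation}\label{eq:strong}
 u^N_\ell\to u_\ell\quad\text{and}\quad u^N_iu^N_\ell\to u_iu_\ell
 \qquad\text{for all } i\in I,\ \ell\in\Ifull
\end{equation}
in $L^2(\T)$, and $\liminf_N\cS_{N,\sw}(c^N)\ge\cS_\sw(\rho)$.
\end{proposition}

\begin{proof}
Fix $\ell\in\Ifull$. By \eqref{K} and \eqref{eq:WN}, all $W^N_{i\ell,e}$ are
bounded in $L^2$. They are the components of the vector
$N\big(u^N_\ell\,S_eu^N-(S_eu^N_\ell)\,u^N\big)\in\R^I$, and both $u^N$ and
$S_eu^N$ have Euclidean length $\sqrt M$. The reverse triangle inequality and
the discrete product rule therefore give
\begin{equation}\label{eq:algebra}
 M|D_eu^N_\ell|^2\le\sum_i|W^N_{i\ell,e}|^2,\qquad
 W^N_{i\ell,e}=D_e(u^N_iu^N_\ell)-(u^N_i+S_eu^N_i)\,D_eu^N_\ell .
\end{equation}
Hence $D_eu^N_\ell$ and $D_e(u^N_iu^N_\ell)$ are bounded in $L^2$. A function
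$z$ that is constant on the cubes has total variation $\sum_e\|D_ez\|_{L^1}$.
So $u^N_\ell$ and $u^N_iu^N_\ell$ are bounded in $BV\cap L^\infty$ and thus
precompact in $L^2$.

Every limit point of $u^N_\ell$ is non-negative and has square $\rho_\ell$,
because $\rho^N_\ell\wsto\rho_\ell$. Thus $u^N_\ell\to u_\ell$. Now (F2) gives
$\rho^N_i\rho^N_\ell\wto\rho_i\rho_\ell$, and the same reasoning yields
$u^N_iu^N_\ell\to u_iu_\ell$. This proves \eqref{eq:strong}.

The difference quotients $D_eu^N_\ell$ and $D_e(u^N_iu^N_\ell)$ converge to
$\partial_eu_\ell$ and $\partial_e(u_iu_\ell)$ as distributions, and hence
weakly in $L^2$. In particular, $\rho$ is regular. Let $G=\{u_\ell>0\}$.
Dividing the two limits in \eqref{eq:strong}, and likewise their shifted
versions, we see that $u^N_i$ and $S_eu^N_i$ tend to $u_i$ in measure on $G$.
By \eqref{eq:algebra}, (F2) and \eqref{eq:W},
\begin{equation}\label{eq:Wlimit}
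 \one_G\,W^N_{i\ell,e}\ \wto\ \one_G\,W_{i\ell}\cdot e=W_{i\ell}\cdot e
 \qquad\text{in } L^2(\T).
\end{equation}
Consequently, $\liminf_N\|W^N_{i\ell,e}\|_{L^2}\ge\|W_{i\ell}\cdot e\|_{L^2}$.
By antisymmetry in $(i,\ell)$, this covers all pairs with $K_{i\ell}>0$.
\end{proof}

\begin{corollary}[Strong convergence]\label{cor:strong}
Along the subsequence of Proposition~\ref{prop:weak}, the limits
\eqref{eq:strong} hold in $L^2(Q_T)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:time} to $s_N(t)=\cS_{N,\sw}(c^N(t))$ and
\[
 \delta_N(t)=\sum_{i\in I}\sum_{\ell\in\Ifull}
 \Big(\|(u^N_\ell-u_\ell)(t)\|_{L^2}^2+\|(u^N_iu^N_\ell-u_iu_\ell)(t)\|_{L^2}^2\Big).
\]
Its hypothesis follows from Proposition~\ref{prop:static}, since
$\rho^N(t)\wsto\rho(t)$ for every $t$.
\end{proof}

\section{Lower limit inequalities}\label{s:liminf}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Proposition~\ref{prop:weak}. Part (ii) follows from
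Corollary~\ref{cor:strong} and the uniform bound. For (iii) and (iv), we treat
the terms one by one.

\emph{Swap slope.} For every $t$ we have
$\liminf_N\cS_{N,\sw}(c^N(t))\ge\cS_\sw(\rho(t))$. Indeed, if the left-hand
side is finite, apply Proposition~\ref{prop:static} to a subsequence that
attains it. Fatou's lemma gives
\[
 \int_0^T\cS_\sw(\rho)\dd t\le\liminf_N\int_0^T\cS_{N,\sw}(c^N)\dd t<\infty .
\]
In view of \eqref{eq:coercive}, this also proves (iii).

\emph{Swap rate.} By Corollary~\ref{cor:strong} and \eqref{K}, we have
$m^N_{i\ell,e}\to K_{i\ell}\rho_i\rho_\ell$ in $L^1(Q_T)$ for all $i,\ell\in I$.
Fix $n$. Since $\Psi_N\ge\Psi_n$ for $N\ge n$, estimate \eqref{eq:jensen} and
(F1) yield
\[
 \liminf_N\int_0^T\cR_{N,\sw}(c^N,F^N)\dd t
 \ge\sum_{i,\ell,e}\int_{Q_T}\Psi_n\big(f_{i\ell}\cdot e,\,K_{i\ell}\rho_i\rho_\ell\big).
\]
By \eqref{eq:monotone}, the right-hand side increases to
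$\int_0^T\cR_\sw(\rho,f)\dd t$ as $n\to\infty$.

\emph{Reactions.} Let $\lambda\in\{\alpha^r,\beta^r\}$. We claim that
$(\rho^N)^\lambda\wto\rho^\lambda$ in $L^2(Q_T)$. This is clear if the monomial
is affine. Otherwise $\lambda_\ell>0$ for some $\ell\in\Ifull$, and the bounded
sequence $(\rho^N)^\lambda$ even converges in measure. Indeed, on
$\{\rho_\ell>0\}$ all $\rho^N_i$ converge in measure by (ii), and on
$\{\rho_\ell=0\}$ we have
$0\le(\rho^N)^\lambda\le C(\rho^N_\ell)^{\lambda_\ell}\to0$ in measure. Thus
$(a^N_r,b^N_r,j^N_r)\wto(a_r,b_r,j_r)$ in $L^1(Q_T)$, and (F1) gives
\[
 \liminf_N\int_{Q_T}\Phi_r(a^N_r,b^N_r,j^N_r)\ge\int_{Q_T}\Phi_r(a_r,b_r,j_r).
\]

Adding the three inequalities proves the lower limit for $\cD_N$. The one for
$\cE_N(c^N(t))=\cE(\rho^N(t))$ follows from (i) and (F1). The last assertion of
the theorem is a direct consequence of (iv).
\end{proof}

\section{Limit chain rule}\label{s:CR}

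Let $\eta_\eps$ be an even standard mollifier acting in space only. The next
lemma is what we need in the degenerate case. For $\Ifull=I$, the limits we
draw from it are immediate, because then $\rho\in L^2(0,T;H^1(\T))$.

\begin{lemma}[Mollification with a weight]\label{lem:mollify}
Let $v\in L^2(0,T;H^1(\T))\cap L^\infty(Q_T)$ and
\[
 \cW_v:=\{z\in L^\infty(Q_T): vz\in L^2(0,T;H^1(\T))\}.
\]
If $z\in\cW_v$ and $\phi\in C^1(\R)$, then $\phi(z)\in\cW_v$ and
\[
 v\,\nabla\big(\eta_\eps*\phi(\eta_\eps*z)\big)\ \wto\
 \nabla_v\phi(z)=\phi'(z)\nabla_vz\qquad\text{in $L^2(Q_T)$ as }\eps\to0 .
\]
\end{lemma}

\begin{proof}
All norms are taken over $Q_T$. We begin with two observations.

(a) Let $z_n\in\cW_v$ be uniformly bounded and converge to $z$ in measure, and
let $\nabla_vz_n$ be bounded in $L^2$. Then $z\in\cW_v$ and
$\nabla_vz_n\wto\nabla_vz$. Indeed, $vz_n\to vz$ and
$z_n\nabla v\to z\nabla v$ in $L^2$, while
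$\nabla(vz_n)=\nabla_vz_n+z_n\nabla v$ is bounded in $L^2$.

(b) For $z\in\cW_v$ we have
\[
 v\nabla(\eta_\eps*z)(x)=\eta_\eps*\nabla(vz)(x)
 +\int\nabla\eta_\eps(y)\,\big(v(x)-v(x-y)\big)\,z(x-y)\dd y .
\]
Since $\|v-v(\cdot-y)\|_{L^2}\le|y|\,\|\nabla v\|_{L^2}$ and
$\int|y||\nabla\eta_\eps(y)|\dd y$ does not depend on $\eps$, it follows that
\[
 \|v\nabla(\eta_\eps*z)\|_{L^2}\le\|\nabla_vz\|_{L^2}+C\|z\|_{L^\infty}\|\nabla v\|_{L^2}.
\]

Now put $z_\eps=\eta_\eps*z$. By (b) and (a), $v\nabla z_\eps\wto\nabla_vz$, so
(F2) gives
$v\nabla\phi(z_\eps)=\phi'(z_\eps)\,v\nabla z_\eps\wto\phi'(z)\nabla_vz$. By
(a), $\phi(z)\in\cW_v$ and $\nabla_v\phi(z)=\phi'(z)\nabla_vz$. Finally, (b)
applied to $\phi(z_\eps)$ bounds $v\nabla(\eta_\eps*\phi(z_\eps))$ in $L^2$.
Since $\eta_\eps*\phi(z_\eps)\to\phi(z)$ in $L^2$, (a) identifies its weak
limit.
\end{proof}

\begin{remark}\label{rem:HW}
By Mazur's lemma and $v\nabla z_\eps\wto\nabla_vz$, each $z\in\cW_v$ is a limit
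of spatially smooth functions with respect to
$\|vz\|_{L^2}+\|\nabla_vz\|_{L^2}$. Hence Theorem~\ref{thm:main}(iii) also
holds if the weighted space is defined by completion.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:CR}]
\textbf{Step 1: Regularized chain rule.}
In this step we assume only that $(\rho,f,j)\in\CE$ and
$\int_0^T(\cR_\sw(\rho,f)+\cS_\sw(\rho))\dd t<\infty$. Then
$f_{i\ell}=u_iu_\ell h_{i\ell}$, where $h_{i\ell}\in L^2(Q_T)$ vanishes on
$\{K_{i\ell}u_iu_\ell=0\}$. Let $\sigma\in(0,1]$, and write $\rho+\sigma$ for
the componentwise shift.

Testing \eqref{eq:CE} with translates of $\eta_\eps$ shows that
$\eta_\eps*\rho$ is absolutely continuous in time at every point, with
derivative bounded by $C_\eps(\|f(t)\|_{L^1}+\|j(t)\|_{L^1})$. The classical
chain rule and Fubini's theorem give
\[
 \Big[\cE(\eta_\eps*\rho+\sigma)\Big]_s^t
 =\int_s^t\!\!\int_{\T}\Big(\sum_{i,\ell}f_{i\ell}\cdot\nabla(\psi^\eps_i-\psi^\eps_\ell)
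 +\sum_rj_r\,\gamma^r\cdot\psi^\eps\Big),
\]
where $\psi^\eps_i:=\eta_\eps*\log(\eta_\eps*\rho_i+\sigma)$.
As $\eps\to0$, the left-hand side converges for all $s,t$. So does the reaction
term, because $\psi_i^\eps\to\log(\rho_i+\sigma)$ boundedly and in measure.

For the swap term, fix $\ell\in\Ifull$ and take $v=u_\ell$. By
\eqref{eq:coercive}, $u_i\in\cW_v$ for all $i\in I$, including $i=\ell$. We
apply Lemma~\ref{lem:mollify} first to $\rho_i=u_i^2$ and then to
$\log(\rho_i+\sigma)$, and obtain
$u_\ell\nabla\psi^\eps_i\wto 2u_i(\rho_i+\sigma)^{-1}\nabla_{u_\ell}u_i$ in
$L^2(Q_T)$. Hence $u_iu_\ell\nabla(\psi_i^\eps-\psi_\ell^\eps)\wto2W^\sigma_{i\ell}$
with
\[
 W^\sigma_{i\ell}:=\frac{\rho_i}{\rho_i+\sigma}\nabla_{u_\ell}u_i
 -\frac{\rho_\ell}{\rho_\ell+\sigma}\,u_i\nabla u_\ell,
 \qquad W^\sigma_{\ell i}:=-W^\sigma_{i\ell}.
\]
With $a_{r,\sigma}=(\rho+\sigma)^{\alpha^r}$ and
$b_{r,\sigma}=(\rho+\sigma)^{\beta^r}$, we arrive at
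\begin{equation}\label{eq:CRsigma}
 \Big[\cE(\rho+\sigma)\Big]_s^t=\int_s^t\!\!\int_{\T}
 \Big(\sum_{i,\ell}2h_{i\ell}\cdot W^\sigma_{i\ell}
 +\sum_rj_r\log\frac{a_{r,\sigma}}{b_{r,\sigma}}\Big).
\end{equation}
As $\sigma\to0$, dominated convergence gives
$h_{i\ell}\cdot W^\sigma_{i\ell}\to h_{i\ell}\cdot W_{i\ell}$ in $L^1(Q_T)$,
and the left-hand side tends to $\cE(\rho(t))-\cE(\rho(s))$. From now on we
drop the index $r$ in pointwise formulas. Note that
$a\le a_\sigma\le\bar C$ and $b\le b_\sigma\le\bar C$ for a constant $\bar C$,
and that $(a_\sigma,b_\sigma)\to(a,b)$.

\medskip\noindent\textbf{Step 2: $\sigma\to0$ in the reaction term.}
Let $\cD(\rho,f,j)<\infty$. Then $j=0$ a.e.\ on $\{ab=0\}$, so that
$j\log(a_\sigma/b_\sigma)\to j\log(a/b)$ a.e. By the definition of $\sfC$, the
bound $ab\le a_\sigma b_\sigma$ and \eqref{eq:cosh},
\[
 \Big|j\log\frac{a_\sigma}{b_\sigma}\Big|
 \le\sfC\big(j\,\big|\,\kappa\sqrt{ab}\big)
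 +\kappa\sqrt{a_\sigma b_\sigma}\;\sfC^*\Big(\log\frac{a_\sigma}{b_\sigma}\Big)
 \le\Phi(a,b,j)+2\kappa\bar C .
\]
The right-hand side is integrable, so \eqref{eq:CRsigma} passes to the limit
\eqref{eq:CR}.

\medskip\noindent\textbf{Step 3: Equivalence of solution concepts.}
Adding $\cD^{[s,t]}$ to \eqref{eq:CR} gives
\[
 \cL^{[s,t]}(\rho,f,j)=\int_s^t\!\!\int_{\T}\bigg(\sum_{i,\ell}
 \frac{|h_{i\ell}+2K_{i\ell}W_{i\ell}|^2}{2K_{i\ell}}
 +\sum_r\Big[\Phi_r(a_r,b_r,j_r)+j_r\log\frac{a_r}{b_r}\Big]\bigg).
\]
Each square bracket is non-negative and vanishes exactly if $j=-\kappa(a-b)$.
For $ab>0$, this is Fenchel's inequality together with \eqref{eq:cosh}. For
$ab=0$, we have $j=0$ and the bracket equals $2\kappa(a+b)$. Since $h_{i\ell}$
and $W_{i\ell}$ both vanish on $\{u_iu_\ell=0\}$, the first sum is zero exactly
if $f$ is given by \eqref{eq:const}. This proves the claim about
$\cL^{[s,t]}$, and shows that EDB solutions are weak solutions.

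Conversely, let $\rho$ be a weak solution with the fluxes \eqref{eq:const}. It
remains to show that $\cD(\rho,f,j)<\infty$. As $\cR_\sw(\rho,f)=\cS_\sw(\rho)$,
Step~1 applies, and \eqref{eq:CRsigma} bounds
$\sum_r\int_{Q_T}-j_r\log(a_{r,\sigma}/b_{r,\sigma})$ uniformly in $\sigma$.
The integrands are uniformly bounded below, because
\[
 -j\log\frac{a_\sigma}{b_\sigma}
 =\kappa a\log\frac{a_\sigma}{b_\sigma}+\kappa b\log\frac{b_\sigma}{a_\sigma}
 \ge\kappa a\log\frac a{\bar C}+\kappa b\log\frac b{\bar C}.
\]
They converge pointwise to $\Phi(a,b,j)$. For $ab>0$, this is the equality case
above. If exactly one of $a,b$ vanishes, then the limit and $\Phi$ are both
infinite, and if $a=b=0$, both are zero. Fatou's lemma now gives
$\sum_r\int_{Q_T}\Phi_r(a_r,b_r,j_r)<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conv}]
System~\eqref{eq:ODE} is a mass-action network for the species set
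$I\times\ZN$. It consists of a copy of each $r\in R$ at each site, and of the
swaps with monomials $A_{i\ell,k,e}$, $B_{i\ell,k,e}$ and rates
$N^2K_{i\ell}>0$. Evaluate its continuous right-hand side at the positive part
of $c$, and take a local solution from Peano's theorem. Whenever
$c_{i,k}\le0$, all terms that consume this species vanish, so that
$\dot c_{i,k}\ge0$. Hence $c$ stays non-negative. As the sums $\sum_ic_{i,k}$
are conserved, $c$ remains in $\Sigma^{\ZN}$ and extends to $[0,T]$.

Any solution, viewed as a function that is constant in $x$, is a weak solution
of \eqref{eq:PDE} for this network, with no cross-diffusion and total mass
$N^dM$. The associated functional is $N^d\cL_N^{[s,t]}$. Thus
Theorem~\ref{thm:CR}, with $\Ifull=\emptyset$, yields $\cL_N^{[s,t]}=0$.

In particular, $\cD_N(c^N,F^N,J^N)\le\cE_N(c_0^N)$ is bounded.
Theorem~\ref{thm:main} provides a limit with $\rho(0)=\rho_0$ and
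$\cL(\rho,f,j)\le0$. By Theorem~\ref{thm:CR}, the relations \eqref{eq:const}
hold a.e., and $\rho$ is a weak and EDB solution.
\end{proof}

\section{Tilting the energy landscape}\label{s:tilt}

We prove Theorem~\ref{thm:tilt} by going through the places where the slope or
the energy was used.

\paragraph{Compactness.}
Only Proposition~\ref{prop:static} has to be checked. Fix $i\in I$,
$\ell\in\Ifull$ and $e\in E$. The embedded factor from \eqref{eq:tilt} is
$q=\exp\big(\frac1{4N}D_e(V^N_i-V^N_\ell)\big)$. The tilted slope is
\eqref{eq:WN} with $W^N_{i\ell,e}$ replaced by
\begin{equation}\label{eq:Wtilt}
\begin{aligned}
 \widetilde W^N_{i\ell,e}
 &=N\big(q\,u^N_\ell S_eu^N_i-q^{-1}u^N_iS_eu^N_\ell\big)\\
 &=W^N_{i\ell,e}+N(q-1)\big(u^N_\ell S_eu^N_i+q^{-1}u^N_iS_eu^N_\ell\big).
\end{aligned}
\end{equation}
The functions $\omega^N$ are uniformly bounded above and away from zero, and
tend to $\omega$ in $L^2$. Since $D_e\omega^N$ is the cube average of
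$D_e\omega$, we have $\|D_eV^N\|_{L^2}\le C\|\partial_e\omega\|_{L^2}$.
Therefore $D_eV^N\wto\partial_eV$ in $L^2$, the functions $q^{\pm1}$ are
uniformly bounded, and $q\to1$ in measure. By (F2),
\[
 N(q-1)=\tfrac14D_e(V^N_i-V^N_\ell)\int_0^1q^\theta\dd\theta
 \ \wto\ \tfrac14\partial_e(V_i-V_\ell)\qquad\text{in } L^2(\T).
\]
So the last term in \eqref{eq:Wtilt} is bounded in $L^2$, and a bound on the
tilted slope implies a bound on the untilted one. Thus \eqref{eq:strong} and
\eqref{eq:Wlimit} remain valid. The last bracket in \eqref{eq:Wtilt} tends to
$2u_iu_\ell$ in measure on $G=\{u_\ell>0\}$, whence
$\one_G\widetilde W^N_{i\ell,e}\wto\widetilde W_{i\ell}\cdot e$. This proves
the tilted version of Proposition~\ref{prop:static}.

\paragraph{Lower limit inequalities.}
The swap slope is treated by Fatou's lemma as before. As
$\widetilde W_{i\ell}-W_{i\ell}$ is bounded in $L^2(\T)$, estimate
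\eqref{eq:coercive} holds with the tilted slope up to an additive constant. The
swap rate is unchanged. The tilted monomials converge weakly by (F2), since the
factors $\exp(\pm\gamma^r\cdot V^N/2)$ are bounded and converge in measure. For
the energy, apply (F1) to the jointly convex function
$(\rho_i,\omega_i)\mapsto\omega_i\LB(\rho_i/\omega_i)$.

\paragraph{Chain rule identity.}
The tilted energy equals $\cE(\rho)+\int V\cdot\rho\dd x$ plus a constant. In
Step~1 of the proof of Theorem~\ref{thm:CR} we have $f\in L^2(Q_T)$ and
$j\in L^1(Q_T)$. Hence \eqref{eq:CE} extends by mollification to the test
function $V\in H^1\cap L^\infty$. Adding this identity to \eqref{eq:CRsigma}
applies the substitutions \eqref{eq:tilt} to $W^\sigma_{i\ell}$ and to
$(a_{r,\sigma},b_{r,\sigma})$. The tilted quantities still satisfy the bounds
and limits at the end of Step~1, and $\widetilde W_{i\ell}=0$ a.e.\ on
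$\{u_iu_\ell=0\}$. Steps~2 and~3 use nothing else.

Finally, the tilted lattice system is the network from the proof of
Corollary~\ref{cor:conv}, tilted by the potential $-\log w_{i,k}$, which is
constant in $x$. That proof therefore applies without change. \qed

\end{document}
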